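\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\op}{\operatorname}
\newcommand{\IC}{\op{IC}}
\newcommand{\lk}{\op{lk}}
\newcommand{\st}{\op{st}}
\newcommand{\Kos}{\op{Kos}}
\newcommand{\Res}{\op{Res}}
\newcommand{\pt}{\mathrm{pt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Non-projective toroidal compactifications]{The Lefschetz inequalities for non-projective toroidal compactifications of low rank}
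\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hodge numbers of every smooth toroidal compactification of a locally symmetric variety of $\QQ$-rank one satisfy the hard Lefschetz inequalities, whether or not the compactification is projective. This includes Hilbert modular varieties of all dimensions. We prove the same for symplectic, orthogonal and unitary Shimura varieties of Witt index two over totally real fields other than $\QQ$. In the process we obtain a generalized lower bound theorem for the admissible fans involved.
\end{abstract}
\maketitle

\section{Introduction}

The hard Lefschetz theorem is one of the strongest constraints on the topology of a projective manifold. In dimension $n$ it implies
\begin{equation}\label{eq:lef}
h^{p,q}\le h^{p+1,q+1}\qquad\text{for } p+q<n,
\end{equation}
so that the even and the odd Betti numbers are unimodal. A smooth complete variety which is not projective, or more generally a Moishezon manifold, still has a Hodge decomposition, but it has no K\"ahler class. As far as we know it is an open problem whether~\eqref{eq:lef} holds for all such spaces.

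The problem is already deep for toric varieties, where it is a case of the $g$-conjecture for simplicial spheres. That conjecture was proved by Adiprasito~\cite{Ad} and by Papadakis and Petrotou~\cite{PP}, see also~\cite{APP,KX}. Its relative version, for proper toric modifications of affine space, is a case of Athanasiadis' question~\cite[Question 3.5]{At} on the unimodality of Stanley's local $h$-vectors~\cite{St}. Larson and Stapledon~\cite{LS} answered that question in dimension at most five, and showed that the method of~\cite{PP} meets real obstacles in the relative setting.

Another natural source of non-projective spaces is the theory of toroidal compactifications $X^\Sigma$ of a locally symmetric variety $X=\Gamma\backslash D$~\cite{AMRT}. The admissible fan $\Sigma$ need not carry a strictly convex function. Once a cusp has a cone of dimension at least three, one can for instance insert a non-projective smooth subdivision, as in~\cite[\S2.3]{Oda}, into a small cone. Work on the Hodge theory of $X^\Sigma$, such as~\cite{BW,Ma}, usually assumes projectivity, and we know of no earlier treatment of~\eqref{eq:lef} without it.

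In this paper we settle the problem for two families of such compactifications, both of unbounded dimension. Theorems~\ref{thm:rank1} and~\ref{thm:rank2} combine to give the following statement.

\begin{thm}\label{thm:main}
Let $X$ be one of the following varieties, and let $n=\dim X$.
\begin{itemize}
\item[(A)] A quotient of a Hermitian symmetric domain by a neat arithmetic subgroup of a semisimple group of $\QQ$-rank one.
\item[(B)] A component of a Shimura variety of neat level whose adjoint group is that of $\Res_{F/\QQ}H$. Here $F\ne\QQ$ is totally real, and $H$ is the group of a symplectic form, of a quadratic form in at least five variables, or of a Hermitian form over a CM extension of $F$, in each case of Witt index two.
\end{itemize}
Then for every smooth toroidal compactification $X^\Sigma$ and every $k<n$ there is an embedding of rational Hodge structures
$$
H^k(X^\Sigma,\QQ)(-1)\hookrightarrow H^{k+2}(X^\Sigma,\QQ).
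$$
In particular $X^\Sigma$ satisfies~\eqref{eq:lef}.
\end{thm}

For Shimura varieties we make the usual assumption that the connected center of the group is isogenous to the product of a split torus and a torus of compact type. We place no condition on $\Sigma$ other than smoothness. In particular, boundary divisors may intersect themselves.

The proof uses the decomposition theorem to separate the part of the cohomology which depends on $\Sigma$ from the part which does not. A cusp with cone $\Omega$ of dimension $r$ and linear group $\Lambda$ contributes through the polynomial
\begin{equation}\label{eq:h}
h_\Sigma(t)=\sum_k h_kt^k:=\sum_{\sigma}(t-1)^{r-\dim\sigma},
\end{equation}
where $\sigma$ runs through the $\Lambda$-orbits of cones of $\Sigma$ which meet $\Omega$. Our combinatorial result is then the following.

\begin{thm}\label{thm:fans}
At every cusp of a variety as in Theorem~\ref{thm:main}, and for every simplicial admissible fan, one has $h_k\ge h_{k+1}$ for all $k\ge r/2$. In case~{\rm(B)} one also has $h_k=h_{r-k}$ for all $k$.
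\end{thm}

The quotient $\Sigma/\Lambda$ is in general not a simplicial complex. However, $h_\Sigma$ is multiplicative in finite covers, so it is enough to prove the inequalities on covers, with an error which is small compared to the degree. In case~(A) this is a short step from the work of Swartz and Novik on triangulated manifolds~\cite{Sw,NS}, combined with the Lefschetz theorem for spheres and L\"uck's approximation theorem~\cite{Lu}. In case~(B) the fan is not locally finite, and its quotients are not manifolds. There we split each boundary ray into infinitely many vertices by means of F{\o}lner sets, and then apply the characteristic two method of~\cite{PP,APP,KX} to the ideal of interior faces.

We do not solve the problem for all Moishezon manifolds, nor for all locally symmetric varieties. Remark~\ref{rem:limits} explains where the method stops.

\section{The Lefschetz theorems}\label{sec:tools}

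We use two Lefschetz theorems, one geometric and one combinatorial. For the first, let $K(Y)$ be the Grothendieck group of mixed Hodge modules on a variety $Y$~\cite{Sa2}. It is free on the simple objects, and thus graded by weight. We write $\LL$ for the Tate twist $(-1)$, which raises weights by $2$. For an algebraic space $Z$ we put $[Z]=\sum_k(-1)^k[H^k_c(Z,\QQ)]\in K(\pt)$. This class is additive over stratifications.

We say that a class in $K(Y)$ is \emph{Lefschetz with center $m$} if it is a sum of classes
\begin{equation}\label{eq:string}
(-1)^w[M]\,(1+\LL+\dots+\LL^{m-w}),
\end{equation}
with $M$ a polarizable pure Hodge module of weight $w\le m$. The groups $H^k(X^\Sigma,\QQ)$ are polarizable pure Hodge structures, since they embed in the cohomology of a smooth projective refinement. Such Hodge structures are semisimple. Thus Theorem~\ref{thm:main} follows once we know that $[X^\Sigma]$ is Lefschetz with center $n$.

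We call an integer polynomial $p(t)$ \emph{$r$-symmetric} if $t^rp(1/t)=p(t)$. We call it \emph{$r$-unimodal} if moreover its coefficients are non-increasing in degrees $\ge r/2$. They are then non-negative.

\begin{prop}\label{prop:saito}
Let $\alpha\in K(Y)$ be Lefschetz with center $m$.
\begin{itemize}
\item[(1)] If $p$ is $r$-unimodal, then $p(\LL)\alpha$ is Lefschetz with center $m+r$.
\item[(2)] If $f:Y\to Y'$ is projective, then $f_*\alpha$ is Lefschetz with center $m$.
\end{itemize}
\end{prop}
\begin{proof}
Part~(1) is the Clebsch--Gordan rule. For $\alpha=(-1)^w[M]$, part~(2) follows from the decomposition theorem and the relative hard Lefschetz theorem~\cite[Th\'eor\`eme 5.3.1]{Sa1}. The general case then follows from~(1).
\end{proof}

We also recall a standard property of weights~\cite{Sa2}. If $j$ is an open immersion and $M$ is pure of weight $w$, then
\begin{equation}\label{eq:weights}
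\begin{aligned}
j_![M]&=[j_{!*}M]+(\text{terms of weight}<w),\\
j_*[M]&=[j_{!*}M]+(\text{terms of weight}>w).
\end{aligned}
\end{equation}

For the second theorem, let $S$ be a simplicial sphere whose facets have $r$ vertices. Let $K$ be obtained from a prime field by adjoining indeterminates $a_{i,v}$, for $1\le i\le r$ and $v$ a vertex. In the face ring $K[S]$ put $\theta_i=\sum_va_{i,v}x_v$ and $\lambda=\sum_vx_v$. For a set or a tuple $I$ of vertices, $x_I$ denotes the product of the corresponding variables.

There is a degree map $W:K[S]_r\to K$, see~\cite[\S2.5]{KX}. It vanishes on the ideal $(\theta)$, and it is non-zero on $x_\sigma$ for every facet $\sigma$. Its value on a monomial $\mu$ is a sum over the facets containing the support of $\mu$. Each term depends only on $\mu$ and on the $a_{i,v}$ with $v$ in that (oriented) facet.

\begin{thm}[{\cite[Theorems 1.3 and 4.1]{KX}}]\label{thm:KX}
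In this situation the following holds.
\begin{itemize}
\item[(1)] In characteristic $0$, multiplication by $\lambda^{r-2m}$ is injective on the degree $m$ part of $K[S]/(\theta)$ for all $m\le r/2$.
\item[(2)] In characteristic $2$, let $I=(v_1,\dots,v_r)$ be a tuple of vertices, and put $\partial_I=\prod_i\partial/\partial a_{i,v_i}$. Then every monomial $\mu$ of degree $r$ satisfies
\begin{equation}\label{eq:PP}
\partial_IW(\mu)=W(\sqrt{x_I\mu})^2,
\end{equation}
where the right hand side is zero if $x_I\mu$ is not a square.
\end{itemize}
\end{thm}

\section{Face rings with a small defect}\label{sec:defect}

In this section we turn Theorem~\ref{thm:KX} into an inequality with an error term, for complexes which are close to being manifolds with little homology.

Let $\Delta$ be a finite pure simplicial complex whose facets have $r$ vertices. Let $\calU$ be a set of non-empty faces which contains all facets and is closed under passing to larger faces. We assume that the link of every face in $\calU$ is a sphere. We put
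$$
\ell(t)=\sum_k\ell_kt^k:=\sum_{\sigma\in\calU}t^{|\sigma|}(1-t)^{r-|\sigma|}.
$$
We work over a field $K$. If its characteristic is not $2$, we assume that the facets are oriented coherently across the codimension one faces in $\calU$.

For any face $\tau$, including the empty one, let $C^\bullet(\tau)$ be the following complex. The space $C^j(\tau)$ has as a basis the faces $\sigma\in\calU$ with $\sigma\supseteq\tau$ and $|\sigma|=r-j$. The differential is the simplicial boundary, with all other faces set to zero. For $\tau\in\calU$ this is the augmented chain complex of the sphere $\lk\tau$, so its cohomology is $K$, in degree $0$. We define the \emph{defect} by
$$
\varepsilon_k:=\sum_{\tau\notin\calU}\ \sum_{j<k}\dim H^j(C^\bullet(\tau)).
$$

Let $\calI\subset K[\Delta]$ be the ideal spanned by the monomials with support in $\calU$. Its Hilbert series is $\ell(t)/(1-t)^r$. Choose a linear system of parameters $\theta=(\theta_1,\dots,\theta_r)$, and set $A=\calI/\theta\calI$. For a face $\sigma$ write $A(\st\sigma)=K[\st\sigma]/(\theta)$, where $\st\sigma$ is the closed star. Finally, let
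$$
N^k:=\ker\Big(A^k\longrightarrow\bigoplus_{\sigma\in\calU,\ |\sigma|=r-k}A^k(\st\sigma)\Big).
$$
The next lemma is a coarse form of results of Schenzel~\cite{Sc} and of Novik and Swartz~\cite{NS}, in which singular faces are allowed.

\begin{lm}\label{lm:defect}
For $0\le k<r$, both $|\dim A^k-\ell_k|$ and $\dim N^k$ are at most $4^r\varepsilon_k$.
\end{lm}
\begin{proof}
Let $K[\sigma]$ be the polynomial ring on the vertices of $\sigma$. Consider the complex of multigraded $K[\Delta]$-modules
$$
\calC^j=\bigoplus_{\sigma\in\calU,\ |\sigma|=r-j}K[\sigma],
$$
whose differential is given by the signed restriction maps. In a multidegree with support $\tau$ it equals $C^\bullet(\tau)$. Restriction to the oriented facets defines a map of complexes $\calI\to\calC^\bullet$, which is a quasi-isomorphism in the multidegrees with support in $\calU$. Let $\calQ$ be its cone. In a multidegree with support $\tau\notin\calU$, the cohomology of $\calQ$ is that of $C^\bullet(\tau)$.

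Write $\Kos(-)$ for the part of internal degree $k$ of the Koszul complex on $\theta$. It is graded cohomologically, with the $i$-th exterior power in degree $-i$. Only $i\le k$ occurs. Hence only the modules $H^j(\calQ)$ with $j<k$ can contribute to the cohomology of $\Kos(\calQ)$ in negative degrees. There are at most $2^k$ monomials of a given degree $\le k$ with a given support. Therefore
\begin{equation}\label{eq:Q}
\sum_{m<0}\dim H^m(\Kos(\calQ))\le 2^r2^k\varepsilon_k\le4^r\varepsilon_k.
\end{equation}

The forms $\theta_i$ span all linear forms on each $\sigma$. So $\Kos(K[\sigma])$ has cohomology only in degree $-k$, of dimension $\binom{r-|\sigma|}{k}$. It follows that $\Kos(\calC^\bullet)$ has no cohomology in negative degrees. It also follows that its $H^0$ embeds into a sum of lines, one for each $\sigma\in\calU$ with $|\sigma|=r-k$.

Fix such a $\sigma$. The faces containing $\sigma$ define a quotient complex of $\calC^\bullet$. This quotient is a resolution of $K[\st\sigma]$, because in a multidegree with support $\tau\in\st\sigma$ it equals $C^\bullet(\sigma\cup\tau)$. Thus the line belonging to $\sigma$ is $A^k(\st\sigma)$, and the map to it from $A^k=H^0(\Kos(\calI))$ is the restriction. So $N^k$ is the kernel of $H^0(\Kos(\calI))\to H^0(\Kos(\calC^\bullet))$.

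The long exact sequence and~\eqref{eq:Q} now give
$$
\dim N^k+\sum_{m<0}\dim H^m(\Kos(\calI))\le4^r\varepsilon_k.
$$
Since the Euler characteristic of $\Kos(\calI)$ is $\ell_k$, both claims follow.
\end{proof}

\begin{prop}\label{prop:approx}
Suppose that one of the following holds:
\begin{itemize}
\item[(1)] $\Delta$ is a closed oriented manifold, $\calU$ consists of all non-empty faces, and the defect is computed over $\QQ$;
\item[(2)] the defect is computed over $\FF_2$.
\end{itemize}
Then $\ell_{k-1}\le\ell_k+3\cdot4^r\varepsilon_k$ for $1\le k\le r/2$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:defect} it suffices to find, over an extension field, a system $\theta$ and a linear form $\lambda$ such that the kernel of $\lambda:A^{k-1}\to A^k$ lies in $N^{k-1}$.

In case~(1) we argue on vertex links, as in~\cite{Sw}. Take $\theta$ and $\lambda$ with algebraically independent coefficients. For every vertex $v$ the map $\lambda:A^{k-1}(\st v)\to A^k(\st v)$ is injective. Indeed, this is an open condition, and for $\theta_r=x_v$ it follows from Theorem~\ref{thm:KX}(1) applied to $\lk v$, because $(r-1)-2(k-1)\ge1$. So if $\lambda u=0$, then $u$ vanishes on the star of every vertex. It then vanishes on the star of every non-empty face, and $u\in N^{k-1}$.

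In case~(2) take $K=\FF_2(a_{i,v})$, with $\theta$ and $\lambda$ as in Section~\ref{sec:tools}. For $\tau\in\calU$ the star of $\tau$ is contained in the sphere $S_\tau=\lk\tau*\partial(\tau\cup\{v_0\})$, where $v_0$ is a new vertex. The faces containing $\tau$ are the same in $\Delta$ and in $S_\tau$. For a monomial $\mu\in\calI_r$ with support $\tau$, define $W(\mu)$ to be its degree in $S_\tau$. By the locality of the degree map, one may equally compute it in $S_{\tau'}$ for any $\tau'\subseteq\tau$ in $\calU$. It follows that $W$ vanishes on $\theta\calI$.

The identity~\eqref{eq:PP} remains true for $W$. If all entries of $I$ are vertices of $\st\tau$, it is the identity in $S_\tau$, and otherwise both sides vanish. Both sides also vanish if the support of $\mu$ is not a face.

Now let $u\in\calI_{k-1}$ represent a class outside $N^{k-1}$. Choose $\sigma\in\calU$ with $|\sigma|=r-k+1$ such that $u$ is non-zero in the line $A^{k-1}(\st\sigma)$. This line is spanned by $x_\eta$ for a facet $\eta$ of $\lk\sigma$. So $ux_\sigma$ is a non-zero multiple of $x_{\sigma\cup\eta}$ modulo $\theta\calI$, and $W(ux_\sigma)\ne0$.

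Write $\sigma=\alpha\sqcup\beta\sqcup\{v\}$ with $|\alpha|=k-1$. Choose an $r$-tuple $I$ with $x_I=x_\alpha^2x_\beta x_v$. The monomial $x_Ix_\beta x_w$ is a square only for $w=v$. Since squaring is additive and $\partial_I$ is linear over squares, \eqref{eq:PP} gives
$$
\partial_IW(\lambda u^2x_\beta)=\sum_wW\big(u\sqrt{x_Ix_\beta x_w}\,\big)^2=W(ux_\sigma)^2\ne0.
$$
Hence $\lambda u\notin\theta\calI$, as required.
\end{proof}

\section{The set-up for $X^\Sigma$}\label{sec:setup}

We now recall what we need about toroidal compactifications, from \cite[Chapters II--IV]{AMRT} and~\cite{Pi}. Let $X=\Gamma\backslash D$ with $\Gamma$ neat, and let $j:X\hookrightarrow X^*$ be the Baily--Borel compactification. By a \emph{cusp} we mean a $\Gamma$-class of proper rational boundary components. A cusp determines
\begin{itemize}
\item a boundary stratum $S\subset X^*$;
\item a self-adjoint homogeneous cone $\Omega$ of some dimension $r$, with a rational structure, and a neat arithmetic group $\Lambda$ of automorphisms of $\Omega$;
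\item a smooth variety $C$ of dimension $n-r$, which is a torsor under an abelian scheme over a finite \'etale cover $S'$ of $S$.
\end{itemize}
We write $\pi:C\to S$ for the projection and $g$ for its fiber dimension. We do not indicate the cusp in the notation.

At each cusp, $\Sigma$ is a $\Lambda$-invariant rational fan with finitely many orbits, whose support is the rational closure $\Omega^*$ of $\Omega$. A cone is \emph{interior} if it meets $\Omega$, and we write $\Sigma^\circ$ for the set of interior cones. All other cones, including $\{0\}$, are \emph{boundary cones}. The group $\Lambda$ acts freely on $\Sigma^\circ$. The boundary of $X^\Sigma$ has one stratum for each cusp and each $\sigma\in\Sigma^\circ/\Lambda$. This stratum is a torsor over $C$ under a torus of dimension $r-\dim\sigma$. Consequently
\begin{equation}\label{eq:strata}
[X^\Sigma]=[X]+\sum_{\text{cusps}}h_\Sigma(\LL)\,[C].
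\end{equation}

For the rest of this section we fix a cusp and assume only that $\Sigma$ is simplicial. The link of an interior cone $\sigma$ is a sphere, so $\sigma$ has a dual cell of dimension $r-\dim\sigma$. For any $\tau\in\Sigma$, let $D_\tau$ be the cell complex formed by the dual cells of the interior cones containing $\tau$. The stabilizer $\Lambda_\tau$ acts freely on $D_\tau$, with finitely many orbits of cells.

\begin{lm}\label{lm:contractible}
The complex $D_\tau$ is contractible.
\end{lm}
\begin{proof}
It is homotopy equivalent to the union $\Omega_\tau$ of the relative interiors of the interior cones containing $\tau$. Let $v$ lie in the relative interior of $\tau$. Then $\Omega_\tau+tv\subset\Omega_\tau$ for $t\ge0$. As $\Omega$ is convex, it suffices to show that every compact set $B\subset\Omega$ satisfies $B+tv\subset\Omega_\tau$ for large $t$.

Choose a rational polyhedral cone $\Pi\subset\Omega^*$ containing $B$ and $\tau$. By reduction theory~\cite[\S II.4]{AMRT}, the set $\Pi\cap\Omega$ meets only finitely many cones of $\Sigma$. Those which do not contain $\tau$ have positive distance from $v$. They therefore miss $v+t^{-1}B$ for large $t$.
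\end{proof}

It is convenient to reverse the polynomial~\eqref{eq:h}, setting
$$
\ell_\Sigma(t):=t^rh_\Sigma(1/t)=\sum_{\sigma\in\Sigma^\circ/\Lambda}t^{\dim\sigma}(1-t)^{r-\dim\sigma}.
$$
The following is the analogue of Klee's Dehn--Sommerville relations~\cite{Kl}.

\begin{lm}\label{lm:DS}
With $\tau$ running through the $\Lambda$-orbits of boundary cones,
$$
\ell_\Sigma(t)-h_\Sigma(t)=\sum_\tau\chi(\Lambda_\tau\backslash D_\tau)\,(t-1)^{r-\dim\tau}.
$$
\end{lm}
\begin{proof}
Substitute $t^{\dim\sigma}=\sum_{\tau\subseteq\sigma}(t-1)^{\dim\sigma-\dim\tau}$ into the formula for $\ell_\Sigma$. An orbit of pairs $\tau\subseteq\sigma$ then contributes $(-1)^{r-\dim\sigma}(t-1)^{r-\dim\tau}$. For fixed $\tau$ the signs add up to $\chi(\Lambda_\tau\backslash D_\tau)$. This number is $1$ if $\tau$ is interior.
\end{proof}

\section{Finite covers: the combinatorial step}\label{sec:covers}

We keep a cusp fixed. Choose a descending chain of normal subgroups $\Lambda_i\subset\Lambda$, of finite index $d_i$ and with trivial intersection. Replacing $\Lambda$ by $\Lambda_i$ multiplies $h_\Sigma$ and $\ell_\Sigma$ by $d_i$.

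We first treat the case $\Omega^*=\Omega\cup\{0\}$, and then call the cusp \emph{cocompact}. In this case $M=\Lambda\backslash\Omega/\RR_{>0}$ is a closed oriented locally symmetric manifold of dimension $r-1$.

\begin{prop}\label{prop:cocompact}
At a cocompact cusp, $h_k\ge h_{k+1}$ for all $k\ge r/2$. Moreover $\ell_\Sigma(t)-h_\Sigma(t)=\chi(M)(t-1)^r$.
\end{prop}
\begin{proof}
The second statement is Lemma~\ref{lm:DS}. For the first, note that $\Sigma$ is locally finite away from the origin. So for large $i$ it induces a triangulation, by a simplicial complex, of the cover $M_i$ belonging to $\Lambda_i$. Its defect is $\varepsilon_k=\sum_{j<k}b_j(M_i)$.

The universal cover of $M$ is a symmetric space of non-positive curvature. Hence the $L^2$-Betti numbers of $M$ vanish outside the degree $(r-1)/2$, by~\cite{Bo}; if there is a Euclidean factor they all vanish. By~\cite{Lu} these numbers are the limits of $b_j(M_i)/d_i$. Thus $\varepsilon_k=o(d_i)$ for $k\le r/2$.

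Now apply Proposition~\ref{prop:approx}(1), divide by $d_i$, and let $i\to\infty$. We find that the coefficients of $\ell_\Sigma$ are non-decreasing up to degree $r/2$. Together with $h_r=0$, this is the claim.
\end{proof}

Next let $F\ne\QQ$ be totally real. Let $V$ be an isotropic quadratic space over $F$ of dimension $m\ge3$, with signature $(1,m-1)$ at every real place. We call a cusp \emph{Lorentzian over $F$} if $\Omega\subset V\otimes_\QQ\RR$ is the product of the corresponding light cones.

In this case every non-zero boundary cone $\tau$ lies in $L\otimes_\QQ\RR$ for an isotropic $F$-line $L$. The space $L^\perp/L$ is totally definite, so the stabilizer of $L$ in $\Lambda$ is virtually polycyclic. The same then holds for $\Lambda_\tau$. Moreover $\Lambda_\tau$ is infinite, since it contains a lattice in the unipotent radical of the stabilizer of $L$.

\begin{lm}\label{lm:sublinear}
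At a cusp which is Lorentzian over $F\ne\QQ$, every boundary cone $\tau$ satisfies
$$
\dim H^*(\Lambda_\tau\cap\Lambda_i,\FF_2)=o\big([\Lambda_\tau:\Lambda_\tau\cap\Lambda_i]\big).
$$
\end{lm}
\begin{proof}
The group $\Lambda_\tau$ has a normal subgroup $Z\cong\mathbb Z^a$ with $a\ge1$, such that $Q=\Lambda_\tau/Z$ is of type $FP_\infty$. For $\tau\ne0$ this holds because $\Lambda_\tau$ is infinite and virtually polycyclic. For $\tau=0$ take the scalars $Z=\Lambda\cap F^\times$. This group is infinite by Dirichlet's unit theorem, and $Q$ is arithmetic, hence of type $FP_\infty$ by~\cite{BS}.

Let $Q_i\subset Q$ be the image of $\Lambda_\tau\cap\Lambda_i$. Restricting a free resolution of finite type from $Q$ to $Q_i$ shows that $\dim H^p(Q_i,E)\le c_p[Q:Q_i]\dim E$ for every $\FF_2[Q_i]$-module $E$. Here $c_p$ does not depend on $i$ or $E$. We apply this to $E=H^*(Z\cap\Lambda_i,\FF_2)$, which has dimension $2^a$. By Lemma~\ref{lm:contractible} only degrees less than $r$ matter. The Hochschild--Serre spectral sequence thus bounds the left hand side by a constant times
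$$
[Q:Q_i]=[\Lambda_\tau:\Lambda_\tau\cap\Lambda_i]\,/\,[Z:Z\cap\Lambda_i].
$$
The denominator tends to infinity.
\end{proof}

\begin{prop}\label{prop:lorentz}
At a cusp which is Lorentzian over $F\ne\QQ$, the polynomial $h_\Sigma$ is $r$-unimodal.
\end{prop}
\begin{proof}
By Lemmas~\ref{lm:contractible} and~\ref{lm:sublinear}, all Euler characteristics in Lemma~\ref{lm:DS} vanish. So $h_\Sigma=\ell_\Sigma$ is $r$-symmetric. To prove unimodality we fix $\delta>0$, and construct simplicial complexes to which Proposition~\ref{prop:approx}(2) applies. The constants in $O(\cdot)$ below depend only on $\Sigma$ and $\Lambda$.

\smallskip
\emph{Tiling the stars.} For a ray $v$ of $\Sigma$, let $\Sigma^\circ_v$ be the set of interior cones containing $v$. We partition it into finite sets, which we call \emph{$v$-tiles}. If $v$ is interior, then $\Sigma^\circ_v$ is finite and we use a single tile.

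If $v$ is a boundary ray, then $\Lambda_v$ is amenable, and it acts freely on $\Sigma^\circ_v$ with a finite set $B$ of orbit representatives. By a theorem of Weiss~\cite{We}, the group $\Lambda_v$ has a F{\o}lner sequence consisting of fundamental domains for some of the subgroups $\Lambda_v\cap\Lambda_i$. For such a domain $T$ we take as tiles the sets $\gamma TB$ with $\gamma\in\Lambda_v\cap\Lambda_i$. An interior cone is incident to a bounded number of other cones. So we can choose $T$ such that at most a proportion $\delta$ of the cones in each tile are incident to a cone in another $v$-tile.

We do this for one ray in each $\Lambda$-orbit. For $i_0$ large, we translate the result to representatives of the $\Lambda_{i_0}$-orbits of rays and extend it equivariantly. This gives a $\Lambda_{i_0}$-invariant system of tilings.

Call $\sigma\in\Sigma^\circ$ \emph{good} if the following holds: for all cones $\sigma\subseteq\sigma'\subseteq\sigma''$ and every ray $v$ of $\sigma'$, the cones $\sigma'$ and $\sigma''$ lie in the same $v$-tile. Otherwise call $\sigma$ \emph{bad}. Every cone containing a good cone is good. For $i\ge i_0$, the number of $\Lambda_i$-orbits of bad cones is $O(\delta d_i)$.

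\smallskip
\emph{The simplicial complexes.} To a good cone $\sigma$ we attach the set
$$
\widehat\sigma=\{(v,\ \text{the $v$-tile containing }\sigma):\ v\text{ a ray of }\sigma\}.
$$
Let $\widetilde\Delta$ be the simplicial complex generated by these sets. The faces containing $\widehat\sigma$ are exactly the sets $\widehat{\sigma'}$ with $\sigma'\supseteq\sigma$. Thus $\widetilde\Delta$ is pure, and the link of $\widehat\sigma$ is the sphere $\lk\sigma$.

Since the tiles are finite, $\widetilde\Delta$ is locally finite. The group $\Lambda_{i_0}$ acts on it freely, with finitely many orbits. Hence for large $i$ the quotient $\Delta_i=\widetilde\Delta/\Lambda_i$ is a finite simplicial complex with the same vertex stars. Let $\calU$ consist of the images of the faces $\widehat\sigma$. We are then in the situation of Section~\ref{sec:defect}, and coefficientwise
\begin{equation}\label{eq:ell}
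\ell(t)=d_i\,\ell_\Sigma(t)+O(\delta d_i).
\end{equation}

\smallskip
\emph{The defect.} Consider the direct sum of the complexes $C^\bullet(\,\cdot\,)$ over all faces of $\Delta_i$ outside $\calU$. It has as a basis the $\Lambda_i$-orbits of pairs of cones $\tau\subseteq\sigma$, where $\sigma$ is good and $\tau$ is either bad or a boundary cone. The differential does not change $\tau$. There are $O(\delta d_i)$ basis elements with $\tau$ bad.

To the remaining summand we add the $O(\delta d_i)$ orbits of pairs in which $\tau$ is a boundary cone and $\sigma$ is bad. This changes the dimension of the cohomology by $O(\delta d_i)$. The result is the sum, over the $\Lambda_i$-orbits of boundary cones $\tau$, of the cellular cochain complexes of $(\Lambda_\tau\cap\Lambda_i)\backslash D_\tau$.

The $\Lambda$-orbit of $\tau$ splits into $d_i/[\Lambda_\tau:\Lambda_\tau\cap\Lambda_i]$ orbits under $\Lambda_i$. By Lemmas~\ref{lm:contractible} and~\ref{lm:sublinear}, the cohomology of this sum over $\FF_2$ therefore has dimension $o(d_i)$. Altogether $\varepsilon_k=O(\delta d_i)+o(d_i)$.

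\smallskip
We now apply Proposition~\ref{prop:approx}(2) to $\Delta_i$, insert~\eqref{eq:ell}, and divide by $d_i$. Letting first $i\to\infty$ and then $\delta\to0$ shows that the coefficients of $\ell_\Sigma$ are non-decreasing up to degree $r/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fans}]
In case~(A) no proper rational boundary component lies in the closure of another one. So all cusps are cocompact, and Proposition~\ref{prop:cocompact} applies.

In case~(B) the cusps come from isotropic lines and planes. For a line in the symplectic or unitary case, and for a plane in the orthogonal case, $\Omega$ is the totally positive cone in $F\otimes_\QQ\RR$. Such a cusp is cocompact, and $M$ is a torus of dimension $[F:\QQ]-1>0$. Thus $\chi(M)=0$, and Proposition~\ref{prop:cocompact} gives both claims.

The other cusps are Lorentzian over $F$, so Proposition~\ref{prop:lorentz} applies. Indeed, in the symplectic and unitary cases $V$ is the space of symmetric, respectively Hermitian, $2\times2$ matrices with the determinant form. In the orthogonal case $V=L^\perp/L$ for the isotropic line $L$, with the form suitably scaled.
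\end{proof}

\section{The Lefschetz inequalities in rank one}\label{sec:rank1}

In this section $X$ is as in case~(A), so that the varieties $S$ and $C$ are projective. If $\chi(M)\ne0$, then $h_\Sigma$ is not symmetric. We therefore begin by recording the exact inequalities which we will need.

\begin{lm}\label{lm:window}
At every cusp, $h_k\ge h_{k'}$ whenever $k<k'\le k+g+1$ and $k+k'\ge r+1$.
\end{lm}
\begin{proof}
If $\chi(M)=0$, then $h_\Sigma$ is $r$-unimodal by Proposition~\ref{prop:cocompact}, and the claim follows. If $g=0$, then $k'=k+1$ and $k\ge r/2$, so the same proposition applies. If $r=1$, then $h_\Sigma=1$ and $k'\ge2$, so the claim is clear.

Assume now that $\chi(M)\ne0$, $g>0$ and $r>1$. By Hirzebruch proportionality, $\Omega/\RR_{>0}$ has no Euclidean factor and is of equal rank. The classification of self-adjoint homogeneous cones then shows that $\Omega$ is a Lorentz cone of odd dimension. Every real factor of the isotropic $\QQ$-simple factor of our group contributes a factor to $\Omega$. So this $\QQ$-simple factor is absolutely simple.

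The cones which occur in the irreducible domains are as follows. In types I, II and III they are the cones of positive Hermitian matrices over $\CC$, over the quaternions, and over $\RR$, respectively. In type IV they are a half-line, and a Lorentz cone for which $g=0$. In the exceptional types they are half-lines, Lorentz cones of dimension $8$ and $10$, and the exceptional cone. This leaves only the corank two cusps of a Siegel space of some genus $m\ge3$, where $r=3$ and $g=2(m-2)$.

A non-split $\QQ$-form of $\op{Sp}_{2m}(\RR)$ is the group of a Hermitian form of rank $m$ over an indefinite quaternion algebra. Any such form of rank at least two is isotropic, by Meyer's theorem applied to its trace form. So the $\QQ$-rank is $\lfloor m/2\rfloor$, which forces $m=3$ and $g=2$.

The conditions on $k$ and $k'$ now give $k\ge1$ and $k'\ge3$. Here $M$ is a hyperbolic surface. If $\Sigma$ has $f$ orbits of rays, Euler's formula gives
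$$
h_\Sigma(t)=ft^2+(f-3\chi(M))\,t+\chi(M).
$$
Thus $h_k\ge0=h_{k'}$.
\end{proof}

We now determine the boundary summands in the decomposition theorem from their upper half, by reflection. This device goes back to de Cataldo and Migliorini~\cite{dCM}, and was applied to toroidal compactifications by Grushevsky and Hulek~\cite[\S3]{GH}. We use it in the Grothendieck group, where it can be transferred from a projective fan to an arbitrary one.

\begin{thm}\label{thm:rank1}
In case~{\rm(A)}, the class $[X^\Sigma]$ is Lefschetz with center $n$ for every smooth admissible $\Sigma$.
\end{thm}
\begin{proof}
In $K(X^*)$ put
$$
\alpha_\Sigma:=j_![\QQ_X]+\sum_{\text{cusps}}h_\Sigma(\LL)\,\pi_*[\QQ_C].
$$
By~\eqref{eq:strata} its direct image in $K(\pt)$ is $[X^\Sigma]$. Since $X^*$ is projective, it suffices by Proposition~\ref{prop:saito} to show that $\alpha_\Sigma$ is Lefschetz with center $n$.

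Let $\iota$ be the involution of $K(X^*)$ which acts on the weight $w$ part by $\LL^{n-w}$. It fixes all Lefschetz classes with center $n$. A class fixed by $\iota$ is determined by its components of weight $\ge n$.

We claim that $\iota$ fixes $\alpha_\Sigma$. Choose a smooth projective admissible fan $\Sigma'$. Then $\alpha_{\Sigma'}$ is the direct image of $[\QQ]$ under $X^{\Sigma'}\to X^*$. So it is Lefschetz with center $n$, and hence fixed by $\iota$. By Proposition~\ref{prop:cocompact} the difference $h_\Sigma-h_{\Sigma'}$ is $r$-symmetric at each cusp. Since $\pi_*[\QQ_C]$ is Lefschetz with center $n-r$, the class $\alpha_\Sigma-\alpha_{\Sigma'}$ is fixed by $\iota$ as well. This proves the claim.

At each cusp, the Lefschetz decomposition in the fibers of $\pi$ reads
$$
\pi_*[\QQ_C]=\sum_{a=0}^g(-1)^{n-r-a}[P_a]\,(1+\LL+\dots+\LL^a),
$$
with $P_a$ pure of weight $n-r-a$. The class $\LL^m[P_a]$ has weight $\ge n$ exactly when $2m\ge r+a$. Let $p_a(t)$ be the $(r+a)$-symmetric polynomial which agrees with $h_\Sigma(t)(1+t+\dots+t^a)$ in these degrees $m$. For such $m$, the coefficient of $t^m$ in $p_a$ minus that of $t^{m+1}$ is $h_{m-a}-h_{m+1}$. This is non-negative by Lemma~\ref{lm:window}. Thus $p_a$ is $(r+a)$-unimodal, and
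$$
\beta:=(-1)^n[\IC_{X^*}]+\sum_{\text{cusps}}\ \sum_{a=0}^g(-1)^{n-r-a}\,p_a(\LL)[P_a]
$$
is Lefschetz with center $n$.

By~\eqref{eq:weights} and the choice of the $p_a$, the classes $\alpha_\Sigma$ and $\beta$ agree in weights $\ge n$. Both are fixed by $\iota$, so they are equal.
\end{proof}

\begin{rem}
For a Hilbert modular variety of dimension $n\ge2$, each $C$ is a point and $p_0=h_\Sigma$. The proof then gives
$$
b_{2k}(X^\Sigma)=\dim IH^{2k}(X^*)+\sum_{\text{cusps}}h_k,
$$
and the contribution of each single cusp is symmetric and unimodal.
\end{rem}

\section{The Lefschetz inequalities in rank two}\label{sec:rank2}

We now turn to case~(B). Here the varieties $C$ need not be compact. The units of $F$ make up for this, as they cause the cohomology of the boundary to cancel in the Grothendieck group.

We use the theorem of Burgos and Wildeshaus~\cite[Theorem 2.6]{BW}, in the following form. Let $j:Y\hookrightarrow Y^*$ be the Baily--Borel compactification of a Shimura variety of neat level. Let $\VV$ be the variation of Hodge structure attached to an algebraic representation $V$. Let $i:T\hookrightarrow Y^*$ be a boundary stratum, whose parabolic subgroup has unipotent radical $U$ and Levi quotient $R$. Then, up to a shift, $i^*j_*\VV$ is obtained by applying an exact functor to
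\begin{equation}\label{eq:BW}
R\Gamma\big(\Gamma_\ell,R\Gamma(U,V)\big).
\end{equation}
Here $\Gamma_\ell$ is an arithmetic subgroup of the centralizer in $R$ of the Hermitian part of $R$. The functor takes a representation of the Hermitian part, with a compatible action of an arithmetic subgroup of $R$ normalizing $\Gamma_\ell$, to the associated variation on $T$.

\begin{lm}\label{lm:cancel}
Suppose that no $\QQ$-simple factor of the adjoint group of $Y$ is absolutely simple. Let $\VV$ be pure, and put $M=\VV[\dim Y]$. Then $j_![M]=[j_{!*}M]$ in $K(Y^*)$.
\end{lm}
\begin{proof}
Fix a boundary stratum. By assumption, the center of $R$ contains, up to isogeny, a torus $\Res_{F'/\QQ}\mathbb G_m$ with $F'\ne\QQ$ totally real. So $\Gamma_\ell$ contains an infinite cyclic group $Z$ which is central in $R$. The quotient $\Gamma_\ell/Z$ is commensurable with the product of a semisimple arithmetic group and a finitely generated abelian group. Its total cohomology with finite-dimensional rational coefficients is thus finite-dimensional~\cite{BS}.

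The group $Z$ acts semisimply on $E=H^q(U,V)$. Hence the natural map from the invariants $H^0(Z,E)$ to the coinvariants $H^1(Z,E)$ is an isomorphism. It is equivariant for all of $R$. The two rows of the Hochschild--Serre spectral sequence for $Z\subset\Gamma_\ell$ are therefore isomorphic, and the class of~\eqref{eq:BW} is zero. Thus $i^*j_*[M]=0$.

This holds for all boundary strata, so $j_*[M]=j_![M]$. Comparing weights in~\eqref{eq:weights} shows that both classes equal $[j_{!*}M]$.
\end{proof}

\begin{thm}\label{thm:rank2}
In case~{\rm(B)}, the class $[X^\Sigma]$ is Lefschetz with center $n$ for every smooth admissible $\Sigma$.
\end{thm}
\begin{proof}
We show that every term of~\eqref{eq:strata} is Lefschetz with center $n$. By Lemma~\ref{lm:cancel} we have $j_![\QQ_X]=(-1)^n[\IC_{X^*}]$. So $[X]$ is Lefschetz with center $n$, by Proposition~\ref{prop:saito}(2).

Next fix a cusp, and let $\pi':C\to S'$ be the projection. The variety $S'$ is a component of a Shimura variety of neat level. The $\QQ$-simple factors of its adjoint group are factors of the adjoint group of a Levi subgroup of $\Res_{F/\QQ}H$. They are thus restrictions of scalars from fields containing $F$, and Lemma~\ref{lm:cancel} applies to $j':S'\hookrightarrow S'^*$.

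The variations $R^a\pi'_*\QQ$ come from algebraic representations, and by the Lefschetz decomposition in the fibers $\pi'_*[\QQ_C]$ is Lefschetz with center $n-r$. By Lemma~\ref{lm:cancel}, applying $j'_!$ to this class has the same effect as taking the intermediate extension of each pure term. The result is therefore again Lefschetz with center $n-r$. As $S'^*$ is projective, the same holds for its direct image $[C]$.

Finally, $h_\Sigma$ is $r$-unimodal by Theorem~\ref{thm:fans}. So $h_\Sigma(\LL)[C]$ is Lefschetz with center $n$, by Proposition~\ref{prop:saito}(1).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}\label{rem:limits}
The embeddings in Theorem~\ref{thm:main} are abstract, and we do not claim that they are given by the cup product with a class on $X^\Sigma$. Two separate obstacles keep us from treating all locally symmetric varieties. For absolutely simple groups of $\QQ$-rank at least two, such as those of $\calA_g$ and of the moduli spaces of polarized K3 surfaces, Lemma~\ref{lm:cancel} is not available. One would then need inequalities which compare the polynomials $h_\Sigma$ at incident cusps. For $\QQ$-simple groups of $\QQ$-rank at least three, the stabilizers of boundary rays need not be amenable, and the tilings used for Proposition~\ref{prop:lorentz} need not exist. We do not know whether~\eqref{eq:lef} holds in general in these cases.
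\end{rem}

\end{document}
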